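\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\theoremstyle{definition}
\newtheorem{Exam}[Def]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gd}{\dot{\mathfrak{g}}}
\newcommand{\lso}{\mathfrak{so}}
\newcommand{\lsp}{\mathfrak{sp}}
\newcommand{\lsl}{\mathfrak{sl}}
\newcommand{\lgl}{\mathfrak{gl}}
\newcommand{\losp}{\mathfrak{osp}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Mat}{Mat}
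\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{Orthogonal current invariants in Fock spaces and arc spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Invariants of classical current algebras are the starting point of Howe duality for affine Lie algebras. Linshaw and Song found generators for them in the general linear, special linear and symplectic cases, both on arc spaces and in free field algebras. In this paper we treat the orthogonal case. For the Fock space of $r$ fermionic and $2m$ bosonic vectors of $\lso_n$, we show that the commutant of $\widehat{\lso}_n$ is generated by the $\losp(r|2m)$-currents and by determinants whenever $n+r-2m>2$ or $m\geq n$. For each $n$ this covers all but finitely many pairs $(r,m)$. For $m\ge n$ we determine all singular vectors, which gives a level-rank correspondence for Fock spaces with bosons. We also prove, with no restriction, the first fundamental theorem for the arc space of $SO_n$: the invariants of any number of vectors are differentially generated by inner products and determinants.
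\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Howe duality \cite{Howe} rests on the first fundamental theorem of invariant theory, which says that the invariants of one member of a dual pair are generated by the other member. For affine Lie algebras acting on fermionic Fock spaces, its counterpart is the level-rank duality of Frenkel \cite{Frenkel} and Hasegawa \cite{Hasegawa}. Hu, Huang, Li and Qi \cite{HHLQ} recently extended that duality to all classical affine types without computing characters. They obtain candidate highest weight vectors from an auxiliary dual pair, and rule out all other vectors by comparing the degree with the eigenvalue of a Sugawara operator.

Once bosons are present, the Fock space is no longer integrable, and even the commutant of one affine algebra is hard to find. Linshaw, Schwarz and Song \cite{LSS1,LSS2} approached this problem through the invariant theory of arc spaces. Linshaw and Song proved the first fundamental theorem for the arc spaces of $GL_n$, $Sp_{2n}$ and $SL_n$ \cite{LS123}, and deduced generators for the corresponding commutants \cite{LS}.

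The orthogonal groups are missing at both stages. On arc spaces, the criterion of \cite{LSS1} requires the quotient to be smooth or a complete intersection, which bounds the number of vectors. In free field algebras, some orthogonal invariants of the arc space do not lift. For this reason the commutant of $\widehat{\lso}_n$ in $m$ copies of the vector $\beta\gamma$-system was found in \cite{LSS2} only for $m<n/2$, and the range $m\geq n/2$ is singled out in \cite[\S1.2]{LS} as inaccessible to those methods.

Let $\F$ be the Fock space of $r$ fermionic and $2m$ bosonic vectors of $\g=\lso_n$. It carries commuting actions of the affinizations of $\g$ and $\gd=\losp(r|2m)$. Let $\V$ be the vertex subalgebra generated by the $\gd$-currents. The commutant splits as
\[
\A=\F^{\g[t]}=\A^+\oplus\A^-,
\]
where $O_n$ acts trivially on $\A^+$ and by the determinant on $\A^-$. Put
\[
\ell=n+r-2m-2 .
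\]
Let $\mathscr P_n$ be the set of partitions whose first two columns have total length at most $n$, and let $E_\lambda$, $\lambda\in\mathscr P_n$, be the irreducible $O_n$-modules. The weights $\epsilon_i,\delta_j$ and the determinant fields are defined in Section \ref{sec-prelim}.

\begin{Thm}\label{thm-fock}
Suppose that $\ell>0$ or $m\geq n$. Then the vertex algebra $\A$ is generated by the $\gd$-currents and the determinant fields. More precisely:
\begin{enumerate}
\item[\rm(1)] If $\ell>0$ and $r\neq2$, then $\A^+=\V$ is the simple affine vertex superalgebra $L_n(\losp(r|2m))$. The module $\A^-$ is zero for $r\le 1$, and is irreducible of highest weight $n\epsilon_1$ for $r\geq3$.
\item[\rm(2)] If $m\geq n$, then
\[
\F^{t\g[t]}=\bigoplus_{\lambda\in\mathscr P_n}E_\lambda\otimes\Theta(\lambda),
\]
where $\Theta(\lambda)$ is a nonzero highest weight $\V$-module of highest weight $\sum_i\lambda_i\delta_i$. In particular, $\A^+=\V$ and $\A^-=\Theta(1^n)$.
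\end{enumerate}
In cases {\rm(1)} and {\rm(2)} the generation is strong.
\end{Thm}

\begin{table}[!htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
\hline
Range & $\ell>0$, $r\le1$ & $\ell>0$, $r\geq3$ & $m\geq n$\\
\hline
$\A^+$ & $\V$, simple & $\V$, simple & $\V$\\
\hline
highest weight of $\A^-$ & $\A^-=0$ & $n\epsilon_1$ & $\delta_1+\dots+\delta_n$\\
\hline
\end{tabular}
\caption{The commutant as a $\V$-module}
\end{table}

The theorem does not cover the pairs with $m<n$ and $r\le 2m+2-n$, which are finite in number for each $n$. We do not determine $\A$ there. Example \ref{ex-fail} shows that some exclusion is necessary. On arc spaces there are no exceptions.

\begin{Thm}\label{thm-arc}
Let $n,p\geq1$. The algebra of $SO_n(\C[[t]])$-invariant polynomial functions of $X(t)\in\Mat_{n\times p}(\C[[t]])$ is generated by the $t$-coefficients of the entries of $X(t)^TX(t)$ and of the $n\times n$ minors of $X(t)$.
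\end{Thm}

Some boundary cases were known. For $m=0$, Theorem \ref{thm-fock} is part of level-rank duality. For $n=1$ see Kac and Wakimoto \cite{KW}. For $n=2$, the isomorphism $SO_2\cong GL_1$ connects both theorems with the results for $GL_1$ in \cite{AP,LS,LS123}.

Our proofs follow the plan of \cite{HHLQ}: name the expected highest weight vectors, and find a numerical obstruction to any others. For $\ell>0$ the obstruction is theirs, the comparison of the Sugawara eigenvalue with the degree. We apply it to generators as well as to singular vectors, so complete reducibility is not needed. For $m\geq n$ the candidates come from a finite-dimensional dual pair, and the obstruction is a rank argument in the style of Howe \cite{HoweRank}. On arc spaces we pass to the auxiliary pair $(\lgl_n[t],\lgl_p[t])$, and the obstruction is a dimension bound that comes from Naoi's presentation of fusion products \cite{Naoi}. Highest weight filtrations of arc rings were used before in \cite{FKM} and \cite{DF}.

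The paper has the following structure. Section \ref{sec-prelim} sets up the Fock space and the Virasoro identity. Sections \ref{sec-pos} and \ref{sec-stable} prove Theorem \ref{thm-fock} for $\ell>0$ and for $m\geq n$ respectively. Section \ref{sec-arc} proves Theorem \ref{thm-arc}, and Section \ref{sec-end} contains an example and two consequences.

\section{Preliminaries for Fock spaces}\label{sec-prelim}

In this section we introduce the two commuting actions and compare their Sugawara vectors. The free field construction goes back to \cite{FF}.

\subsection{Commuting actions}

Let $U=\C^{r|2m}\neq0$ carry a non-degenerate even supersymmetric form. The vertex superalgebra $\F$ is freely generated by fields $\psi^a_u$ of conformal weight $\frac12$, where $1\le a\le n$ and $u\in U$. The parity of $\psi^a_u$ is opposite to that of $u$, and
\[
\psi^a_u(z)\psi^b_v(w)\sim\frac{\delta_{ab}(u,v)}{z-w}.
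\]
As a vector space, $\F$ is the supercommutative polynomial algebra in the variables $\partial^j\psi^a_u$. We write $\omega$ for the conformal vector and $\F_d$ for the finite-dimensional $L_0$-eigenspaces.

Contracting the $U$-indices of two generators gives the $\g$-currents, of level $r-2m$ for the form $\frac12\tr(xy)$. The fields $Q_{uv}=\sum_a{:}\psi^a_u\psi^a_v{:}$ are the $\gd$-currents, of level $n$ for the form $\frac12\str(xy)$. The two families commute. The groups $O_n$ and $O_r$ act on $\F$ by automorphisms. We put $\gd_-=t^{-1}\gd[t^{-1}]$.

If homogeneous vectors $u_1,\dots,u_n$ span a totally isotropic subspace of $U$, then
\[
D(u_1,\dots,u_n)=\sum_{\pi\in S_n}\sgn(\pi)\,\psi^{\pi(1)}_{u_1}\cdots\psi^{\pi(n)}_{u_n}
\]
lies in $\A^-$. Indeed, it is $\g$-invariant, and all its double contractions with the $\g$-currents vanish. The \emph{determinant fields} are the elements of the $\gd$-module generated by these vectors.

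\subsection{Conventions on weights}

Write $r=2s+\varepsilon$ with $\varepsilon\in\{0,1\}$. The nonzero weights of $U$ are $\pm\epsilon_1,\dots,\pm\epsilon_s$ and $\pm\delta_1,\dots,\pm\delta_m$, with $(\epsilon_i|\epsilon_i)=1$ and $(\delta_j|\delta_j)=-1$. We order weights lexicographically. In Section \ref{sec-pos} the $\epsilon_i$ come first, and in Section \ref{sec-stable} the $\delta_j$ come first. For the first order, the Casimir element $\dot C$ of $\gd$ acts on a highest weight vector of weight $\sum a_i\epsilon_i+\sum b_j\delta_j$ by
\begin{equation}\label{eq-cas}
\sum_{i=1}^s a_i(a_i+r-2m-2i)-\sum_{j=1}^m b_j(b_j+2m+2-2j-\varepsilon).
\end{equation}

\subsection{The Virasoro identity}

Let $S,\dot S\in\F_2$ be the unnormalized Sugawara vectors of $\g$ and $\gd$. If $\dot C=\sum x_\alpha x^\alpha$, then $\dot S=\sum x_\alpha(-1)x^\alpha(-1)1$, and similarly for $S$.

\begin{Prop}\label{prop-vir}
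We have $S+\dot S=2\ell\,\omega$. Consequently, on $\A$,
\begin{equation}\label{eq-vir}
2\ell L_0=\dot C+2\sum_{j>0}\sum_\alpha x_\alpha(-j)x^\alpha(j).
\end{equation}
\end{Prop}

\begin{proof}
This is the standard conformal embedding. Regard the generators as an odd matrix $\Psi$ from $U$ to $\C^n$, with adjoint $\Psi^\dagger$. By Wick's theorem, the quartic parts of $S$ and $\dot S$ are $\frac12\tr\big((\Psi\Psi^\dagger)^2\big)$ and $\frac12\str\big((\Psi^\dagger\Psi)^2\big)$. They cancel because $\Psi$ is odd. What remains has the form $\sum\partial\psi\,\psi$ and is invariant under $O_n$, $O_r$ and $\gd$, so it is a multiple of $\omega$.

On $\F_{1/2}$, the degree-preserving mode of $S+\dot S$ is the sum of the two Casimir elements, that is, $(n-1)+(r-2m-1)=\ell$. Hence the multiple is $2\ell$. Finally, the degree-preserving mode of $S$ kills $\A$, which gives \eqref{eq-vir}.
\end{proof}

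\section{The commutant at positive shifted level}\label{sec-pos}

Throughout this section $\ell>0$. By \eqref{eq-vir}, the equation $\dot C=2\ell L_0$ holds on $\A/\gd_-\A$. It also holds on every vector killed by $t\gd[t]$ in a subquotient of the $\V$-module $\A$. We first show that it has very few solutions.

\subsection{Anomaly and degree}

\begin{Lem}\label{lem-anomaly}
Let $M\neq0$ be a subquotient of $\F_d$ for the joint action of $\gd$ and $O_r$, on which $\dot C=2\ell d$. Assume that the $\epsilon$-coordinates of all weights of $M$ are at most $n$. Then either $d=0$, or $r\geq2$, $d=n/2$ and $n\epsilon_1$ is a weight of $M$.
\end{Lem}

\begin{proof}
Let $\sum a_i\epsilon_i+\sum b_j\delta_j$ be the largest weight of $M$. The set of weights is stable under all sign changes of coordinates, so $a_i,b_j\geq0$. A vector of this weight is a highest weight vector, so \eqref{eq-cas} equals $2\ell d$. Every variable of $\F$ has conformal weight at least $\frac12$, and hence $2d\geq\sum a_i+\sum b_j$. Therefore
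\begin{align*}
0&\le\ell\Big(2d-\sum a_i-\sum b_j\Big)\\
&=\sum_i a_i\big(a_i-n-2(i-1)\big)-\sum_j b_j\big(b_j+2(m-j)+2-\varepsilon+\ell\big).
\end{align*}
No term on the right is positive, so all terms vanish. Thus $b_j=0$ for all $j$, $a_i=0$ for $i\geq2$, $a_1\in\{0,n\}$, and $2d=\sum a_i$.
\end{proof}

For $r\geq2$, let $u\in U$ have weight $\epsilon_1$ and put $D=\psi^1_u\cdots\psi^n_u$. This determinant field spans the $n\epsilon_1$-weight space of $\F_{n/2}$. For reasons of weight and degree, it is killed by $t\gd[t]$ and by the positive root vectors.

\subsection{Proof of Theorem \ref{thm-fock} for $\ell>0$}

\emph{Case 1: $r\neq2$.} If $r\geq3$, then $\F$, and hence $\A$, is a direct sum of irreducible integrable highest weight $\widehat{\lso}_r$-modules of level $n$. For $r=3$ this means level $2n$ for $\widehat{\lsl}_2$. The weights of their top spaces satisfy $|a_i|\le n$. So this bound holds on $\A/\gd_-\A$ and on $\A^{t\gd[t]}$. If $r\le1$, there are no $\epsilon$-coordinates, and we put $D=0$.

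The space $U(\gd)D$ is stable under $O_r$, since $O_ru=SO_ru$ for $r\geq3$. The quotient
\[
\A/(\gd_-\A+\C1+U(\gd)D)
\]
has no vector of degree $0$, and no vector of weight $n\epsilon_1$ in degree $n/2$. By Lemma \ref{lem-anomaly} it is zero. Induction on the degree gives
\[
\A^+=U(\gd_-)1=\V,\qquad \A^-=U(\gd_-)U(\gd)D ,
\]
which is strong generation.

Let $N$ be a nonzero $\V$-submodule of $\A^+$ or $\A^-$. It is graded by \eqref{eq-vir}. Let $M$ be its lowest graded piece. The span of $O_rM$ is $M+\sigma M$, where $\sigma\in O_r$ can be chosen to normalize the Cartan subalgebra and, if $r\geq 3$, to fix $u$. By Lemma \ref{lem-anomaly}, $M+\sigma M$ contains $1$, or $r\ge3$ and it contains $D$. These vectors are fixed by $\sigma$ and span their weight spaces in their degrees, so the same holds for $M$. Hence $N$ is all of $\A^+$ or $\A^-$. This proves (1).

\medskip
\emph{Case 2: $r=2$.} Let $\A'\subset\A$ be the vertex subalgebra generated by the currents and the determinant fields. The $2n$ fermions generate the lattice vertex superalgebra of $\mathbb Z^n$. Inside it, $D$ and its $O_2$-conjugate generate the lattice vertex superalgebra of $\mathbb Z(1,\dots,1)$. Under the latter algebra, $\F$ is a direct sum of graded irreducible modules. In each of them the coordinate $a_1$ runs over one residue class modulo $n$, and the lowest degree with given $a_1$ is $a_1^2/2n$ plus a constant.

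Suppose that $\A/\A'\neq0$, and let $M$ be its lowest graded piece. By the preceding description, the weights of $M$ satisfy $|a_1|\le n/2$. As $t\gd[t]$ kills $M$, Lemma \ref{lem-anomaly} shows that $M$ has degree $0$. This contradicts $1\in\A'$. \qed

\section{Level-rank duality in the stable range}\label{sec-stable}

This section proves Theorem \ref{thm-fock}(2), so we assume $m\geq n$. We show that the quotient of the space of singular vectors by the expected submodule is torsion for a Gram determinant, and that no nonzero module of this level can be torsion.

Choose $u_1,\dots,u_n\in U$ of weights $\delta_1,\dots,\delta_n$. The bosons $x_{ai}=\psi^a_{u_i}$ form an $n\times n$ matrix $x$. Let $\C[x]\subset\F$ be the polynomial ring in its entries, without derivatives. Put
\[
\K=\F^{t\g[t]},\qquad \Delta=\det(x)^2=\det\big(Q_{u_iu_j}(-1)\big)1\in\V,\qquad T=\Delta_{(-1)} .
\]
The vectors $u_i$ are pairwise orthogonal, so $\C[x]\subset\K$. Let $\K'\subset\K$ be the $\V$-submodule generated by $\C[x]$.

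\subsection{Generation up to torsion}

Grade the polynomial algebra $\F$ by \emph{order}, using a weight basis of $U$ that contains the $u_i$. The variables $\partial^jx_{ai}$ have order $0$, and all other variables have order $1$. Every Wick contraction removes at least one variable of order $1$. Hence, modulo terms of lower order:
\begin{itemize}
\item $T$ is multiplication by $\Delta$;
\item $Q_{uv}(-j-1)$, for $j\geq0$, is multiplication by $\partial^jQ_{uv}/j!$;
\item $t\g[t]$ acts by derivations, through its action on the columns $\psi_u(t)=\sum_j\partial^j\psi_u\,t^j/j!$.
\end{itemize}
We call the last action the classical one. Let $\mathcal Q$ be the subalgebra of the polynomial algebra generated by all $\partial^jQ_{uv}$.

\begin{Lem}\label{lem-local}
If $f$ is invariant under the classical action of $t\g[t]$, then $\Delta^kf\in\mathcal Q\cdot\C[x]$ for some $k$.
\end{Lem}

\begin{proof}
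Invert $\Delta$, so that the matrix $x(t)$ is invertible. Replace each remaining column $\psi_u(t)$ by $y_u(t)=x(t)^T\psi_u(t)$. The coefficients of $y_u(t)$ and of $q(t)=x(t)^Tx(t)$ lie in $\mathcal Q$. There is a unique factorization
\[
x(t)=\kappa(t)\,\varsigma(t)\,x(0),\qquad \kappa(0)=\varsigma(0)=1,
\]
with $\kappa$ orthogonal and $\varsigma$ symmetric. Namely, $\varsigma$ is the formal square root of $(x(0)^T)^{-1}q(t)x(0)^{-1}$.

Thus $\kappa$, $x(0)$, the positive coefficients of $q(t)$, and the $y_u(t)$ form a system of coordinates. The group $\exp(t\g[[t]])$ translates $\kappa$ transitively and fixes the other coordinates. So $f$ does not depend on $\kappa$.
\end{proof}

\begin{Prop}\label{prop-torsion}
The operator $T$ is locally nilpotent on $\K/\K'$.
\end{Prop}

\begin{proof}
Let $w\in\K$. We induct on the order of $w$. The top component $f$ of $w$ is a classical invariant, so $\Delta^kf\in\mathcal Q\cdot\C[x]$ for some $k$. Write this element as a sum of homogeneous products, and replace each factor $\partial^jQ_{uv}/j!$ by the operator $Q_{uv}(-j-1)$. We obtain $w'\in\K'$ such that $T^kw-w'\in\K$ has lower order than $w$. Since $T\K'\subset\K'$, the induction hypothesis completes the proof.
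\end{proof}

\subsection{Absence of torsion modules}

The following operators on $\C[x]$ span a Lie algebra $\mathfrak s_n\cong\lsp_{2n}$:
\[
q_{ij}=\sum_ax_{ai}x_{aj},\qquad
e_{ij}=\sum_ax_{ai}\frac{\partial}{\partial x_{aj}}+\frac n2\delta_{ij},\qquad
\bar q_{ij}=\sum_a\frac{\partial^2}{\partial x_{ai}\partial x_{aj}} .
\]
The $e_{ij}$ satisfy the relations of $\lgl_n$. The other nonzero brackets are
\begin{gather*}
[e_{ij},q_{kl}]=\delta_{jk}q_{il}+\delta_{jl}q_{ik},\qquad
[\bar q_{kl},e_{ij}]=\delta_{ik}\bar q_{jl}+\delta_{il}\bar q_{jk},\\
[\bar q_{ij},q_{kl}]=\delta_{ik}e_{lj}+\delta_{il}e_{kj}+\delta_{jk}e_{li}+\delta_{jl}e_{ki}.
\end{gather*}

\begin{Lem}\label{lem-rank}
Let $v\ne0$ be a vector in an $\mathfrak s_n$-module. Suppose that $\bar q_{ij}v=0$ for all $i,j$, that $e_{ij}v=0$ for $i<j$, and that $e_{ii}v=c_iv$ with $c_i>(i-1)/2$. Then $\det(q_{ij})^kv\neq0$ for all $k$.
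\end{Lem}

\begin{proof}
Put $z=q_{11}$. We have $\bar q_{11}z^kv=4k(c_1+k-1)z^{k-1}v$, so $z^kv\neq0$ for all $k$. This settles the case $n=1$.

Let $n>1$, and let $i,j$ run over $2,\dots,n$. The elements $q_{1i}$, $e_{1i}$ and $z$ span a Heisenberg algebra, with $[e_{1i},q_{1j}]=\delta_{ij}z$. It is normalized by the copy of $\mathfrak s_{n-1}$ on the indices $2,\dots,n$, and $z$ is central in the semidirect product. Restrict the module to this semidirect product and invert $z$. The image of $v$ is nonzero. The formulas
\[
\pi(q_{ij})=z^{-1}q_{1i}q_{1j},\qquad
\pi(e_{ij})=z^{-1}q_{1i}e_{1j}+\tfrac12\delta_{ij},\qquad
\pi(\bar q_{ij})=z^{-1}e_{1i}e_{1j}
\]
define the oscillator representation of $\mathfrak s_{n-1}$. Moreover, $\pi(y)$ and $y$ have the same brackets with the Heisenberg algebra. Hence $\tilde y=y-\pi(y)$ commutes with the image of $\pi$, and $y\mapsto\tilde y$ is again a representation of $\mathfrak s_{n-1}$.

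For this representation, $v$ satisfies the hypotheses of the lemma, with eigenvalues $c_2-\frac12,\dots,c_n-\frac12$. The Schur complement formula shows that the full determinant equals $z\det(\tilde q_{ij})$. The result follows by induction.
\end{proof}

\begin{Prop}\label{prop-notorsion}
The operator $T$ is not locally nilpotent on any nonzero graded subquotient $M$ of the $\V$-module $\F$.
\end{Prop}

\begin{proof}
Let $\lsp_{2n}\subset\gd$ be the subalgebra attached to the weights $\pm\delta_1,\dots,\pm\delta_n$. Consider the $(-1)$-modes of its root vectors for $\delta_i+\delta_j$, the $0$-modes of $\lgl_n$, and the $1$-modes of its root vectors for $-\delta_i-\delta_j$. Together with the scalars, they span a Lie algebra that acts faithfully on $\C[x]$. With suitable normalization they act there as $q_{ij}$, $e_{ij}-\frac n2\delta_{ij}$ and $\bar q_{ij}$. Thus they make $M$ an $\mathfrak s_n$-module, with $q_{ij}=Q_{u_iu_j}(-1)$.

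Choose an $\lsp_{2n}$-highest weight vector $v$ in the lowest graded piece of $M$. This piece is finite-dimensional, so the weight $\sum\mu_i\delta_i$ of $v$ has $\mu_i\geq0$. Lemma \ref{lem-rank} applies with $c_i=\mu_i+n/2$. The modes of the fields $Q_{u_iu_j}$ commute with each other, and the non-negative modes kill $v$. Therefore $T^kv=\det(q_{ij})^kv\ne0$ for all $k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-fock} for $m\geq n$}

Propositions \ref{prop-torsion} and \ref{prop-notorsion} give $\K=\K'$. Let $\mathcal H\subset\C[x]$ be the common kernel of the $\bar q_{ij}$. By the duality of Kashiwara and Vergne \cite{KV},
\[
\C[x]=\C[q_{ij}]\cdot\mathcal H,\qquad \mathcal H=\bigoplus_{\lambda\in\mathscr P_n}E_\lambda\otimes F_\lambda ,
\]
where $F_\lambda$ is the irreducible polynomial $GL_n$-module of highest weight $\lambda$. Since $\V$ commutes with $O_n$, the $\V$-module $\Theta(\lambda)=\mathrm{Hom}_{O_n}(E_\lambda,\K)$ is generated by the highest weight vector of $F_\lambda$.

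Among the modes in $t\gd[t]$, only the $\bar q_{ij}$ act nontrivially on $\C[x]$. Among the positive root vectors of $\gd$, only those of $\lgl_n$ do. So this generator is a highest weight vector of weight $\sum\lambda_i\delta_i$.

Finally, $\g$ acts trivially on $E_\lambda$ exactly for $\lambda=\varnothing$ and $\lambda=(1^n)$. The corresponding generators are $1$ and $\det x=D(u_1,\dots,u_n)$. Hence $\A=U(\gd_-)1\oplus U(\gd_-)U(\gd)\det x$. \qed

\section{Invariants of arc spaces}\label{sec-arc}

This section is independent of the previous ones and proves Theorem \ref{thm-arc}. We use three known results.

\begin{enumerate}
\item[(A)] Theorem \ref{thm-arc} holds for $n=p=2$. Since $SO_2\cong GL_1$, this is the first fundamental theorem for $GL_1$ with two vectors and two covectors \cite{LS123}; see \cite[Theorem 1.1(1)]{LS}.
\item[(B)] The arc scheme of the cone $\{\det q=0\}$ of symmetric $2\times2$ matrices is reduced and irreducible \cite{Mustata}.
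\item[(C)] (Naoi \cite{Naoi}.) Let $k_i\geq0$ and $\nu_i\geq1$ for $1\le i<p$. Let $f_i$ be the negative Chevalley generators of $\lsl_p$, and put $F_i(u)=\sum_{j\geq0}(f_i\otimes t^j)u^{-j-1}$. Consider the $\lsl_p[t]$-module generated by a vector $v$ of weight $\sum k_i\nu_i\varpi_i$, subject to $\mathfrak n_+[t]v=0$, $t\mathfrak h[t]v=0$, and the condition that
\[
u^{k_i\min(b,\nu_i)}F_i(u)^b\,v\quad\text{is a polynomial in $u$, for all $i$ and all $b\geq1$.}
\]
It is the fusion product of $k_i$ copies of each irreducible module $V(\nu_i\varpi_i)$. In particular, its dimension is $\prod_i(\dim V(\nu_i\varpi_i))^{k_i}$.
\end{enumerate}

\subsection{Highest weight vectors in the coinvariants}

Assume $p\geq n$ and fix a polynomial degree $d$. Let $\cI$ be the space of invariants of degree $d$. Put $\cP=S^d(\Mat_{n\times p}[t])$, and write $\xi_{ai}(j)$ for the matrix unit in position $(a,i)$ multiplied by $t^j$. The algebras $\lgl_n[t]$ and $\mathfrak a=\lgl_p[t]$ act on the first and second index. We denote their basis elements by $E_{ab}(j)$ and $\dot E_{ik}(j)$. The graded dual of $\cI$ is the $\mathfrak a$-module
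\[
\cC=\cP/\g[t]\cP .
\]
For $\mu\in\mathbb Z^n$ with $|\mu|=d$, put $v_\mu=\prod_i\xi_{ii}(0)^{\mu_i}/\mu_i!$, with $v_\mu=0$ if some $\mu_i<0$. We use the same notation in other degrees. In this section $\epsilon_i$ denotes the standard basis of $\mathbb Z^n$, and $\varpi_i=\epsilon_1+\dots+\epsilon_i$.

The vectors $v_\mu$ generate $\cC$ over $\mathfrak a$. Indeed, suppose that $F\in\cI$ vanishes on the submodule they generate. Then $F$ vanishes on the $GL_p(\C[[t]])$-orbit of $(I_n\ 0)$, which is dense.

The group $SO_n$ acts trivially on $\cC$. Its diagonal elements show that $v_\mu=0$ in $\cC$ unless all $\mu_i$ have the same parity. Its signed permutation matrices show that the submodule generated by $v_\mu$ does not change when $\mu$ is permuted. It therefore suffices to use the partitions
\[
\lambda=\sum_{i=1}^nk_i\nu_i\varpi_i,\qquad \nu_1=\dots=\nu_{n-1}=2,\quad\nu_n=1 .
\]
Order them lexicographically. Let $\cC_{\geq\lambda}$ and $\cC_{>\lambda}$ be the submodules generated by the $v_\mu$ with $\mu\geq\lambda$ and $\mu>\lambda$ respectively, and put $\cC_\lambda=\cC_{\geq\lambda}/\cC_{>\lambda}$.

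\begin{Lem}\label{lem-hw}
In $\cC_\lambda$ we have $\dot E_{ik}(j)v_\lambda=0$ if $i<k$ or $k>n$.
\end{Lem}

\begin{proof}
The case $k>n$ is clear. Let $i<k\le n$. In $\cP$ we have
\begin{align*}
\dot E_{ik}(j)v_\lambda&=\xi_{ki}(j)v_{\lambda-\epsilon_k}=E_{ki}(j)v_{\lambda+\epsilon_i-\epsilon_k},\\
\dot E_{ki}(j)v_{\lambda+2\epsilon_i-2\epsilon_k}&=\xi_{ik}(j)v_{\lambda+\epsilon_i-2\epsilon_k}=E_{ik}(j)v_{\lambda+\epsilon_i-\epsilon_k}.
\end{align*}
The right-hand sides agree in $\cC$, because $E_{ki}(j)-E_{ik}(j)\in\g[t]$. The second line lies in $\cC_{>\lambda}$.
\end{proof}

For a set $I$ of row indices, let $X_I\in\bigwedge^{|I|}\C^p$ be the wedge product of these rows of $X$. Define
\[
\phi_i(X)=\sum_{|I|=i}X_I^2\in Y_i=S^2\big(\textstyle\bigwedge^i\C^p\big)\quad(i<n),\qquad
\phi_n(X)=X_{\{1,\dots,n\}}\in Y_n=\textstyle\bigwedge^n\C^p .
\]
By the Cauchy--Binet formula, the coordinates of $\phi_i$ for $i<n$ are multiples of minors of $X^TX$. Put
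\[
\cR_\lambda=\bigotimes_{i=1}^n\bigotimes_{c=1}^{k_i}Y_i[z_{ic}],
\]
where $\mathfrak a$ acts on the factor $Y_i[z_{ic}]$ with $t=z_{ic}$. Polarization defines an $\mathfrak a$-homomorphism
\[
\Phi_\lambda:\cC\to\cR_\lambda,\qquad X^d/d!\ \mapsto\ \bigotimes_{i,c}\phi_i(X(z_{ic})).
\]
Its coordinates, viewed as elements of $\cI$, are polynomials in the generators named in Theorem \ref{thm-arc}.

Take $X$ constant and diagonal with entries $a_i$, so that $X^d/d!=\sum a^\mu v_\mu$. Comparing coefficients gives $\Phi_\lambda(v_\mu)=0$ for $\mu>\lambda$. It also shows that $w_\lambda=\Phi_\lambda(v_\lambda)$ is the tensor product of the highest weight vectors of weights $\nu_i\varpi_i$. Hence $\Phi_\lambda$ induces a map
\[
\bar\Phi_\lambda:\cC_\lambda\to\cR_\lambda .
\]
Our aim is to show that it is injective.

\subsection{The case of rank one}

\begin{Lem}\label{lem-rankone}
If $n=p=2$, then every $\bar\Phi_\lambda$ is injective.
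\end{Lem}

\begin{proof}
Here $d$ is even, and the partitions are $\lambda^j=(d-j,j)$ for $0\le j\le d/2$. Let $B_j\subset\cI$ be the span of the coordinates of $\Phi_{\lambda^j}$, with $B_j=0$ for $j>d/2$. Thus $B_j$ consists of the functions $f(X^TX,\det X)$, where $f$ is a polynomial of bidegree $(d/2-j,j)$ in the coefficients of a symmetric matrix $q(t)$ and of a scalar series. By (A), $\cI=\sum B_j$.

We claim that if $F\in B_j$ vanishes on $\cC_{\geq\lambda^j}$, then $F\in B_{j+2}$. Let $g\in GL_2(\C[[t]])$ have first column $g_1$. The coefficient of $a_1^{d-j}a_2^j$ in $F(\diag(a_1,a_2)g^T)$ is $f(g_1g_1^T,\det g)$, and it is zero by assumption. Here $g_1g_1^T$ is an arbitrary arc in the punctured cone $\{\det q=0\}\setminus\{0\}$, and $\det g$ is an arbitrary unit, independently of $g_1$. By (B), $f$ lies in the ideal generated by the coefficients of $\det q(t)$. Since $\det(X^TX)=(\det X)^2$, the claim follows.

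Now let $F\in\cI$ vanish on $\cC_{>\lambda^k}$. Recall that $B_i$ vanishes on $\cC_{\geq\lambda^j}$ for $i>j$. Applying the claim for $j=0,\dots,k-1$ in turn, we get $F\in\sum_{i\geq k}B_i$. So $F$ agrees on $\cC_{\geq\lambda^k}$ with an element of $B_k$. Thus every homogeneous linear form on $\cC_{\lambda^k}$ factors through $\bar\Phi_{\lambda^k}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-arc}}

We may assume $p>n$, since smaller values follow by setting columns equal to zero. Put $k_i=0$ and $\nu_i=1$ for $i>n$. For $1\le i<p$, let $\mathfrak l_i\subset\lsl_p$ be the $i$-th simple root copy of $\lsl_2$, and let $N_i$ be the annihilator of $w_\lambda$ in $U(\mathfrak l_i[t])$. Only the factors $Y_i$ contribute to this action. So $N_i$ is the annihilator of the product of the highest weight vectors in $\bigotimes_{c=1}^{k_i}(S^{\nu_i}\C^2)[z_{ic}]$.

\medskip
\emph{Step 1: $N_i$ kills $v_\lambda\in\cC_\lambda$.} Let $i<n$. Embed the space $\cP$ for $n=p=2$ by using the rows and columns $i,i+1$ and multiplying by $\prod_{k\neq i,i+1}\xi_{kk}(0)^{\lambda_k}/\lambda_k!$. This map commutes with both copies of $\lgl_2[t]$, and it sends $v_{(\lambda_i+j,\lambda_{i+1}-j)}$ to $v_{\lambda+j\epsilon_i-j\epsilon_{i+1}}$. It therefore induces an $\mathfrak l_i[t]$-homomorphism from the rank one module $\cC_{(\lambda_i,\lambda_{i+1})}$ to $\cC_\lambda$ which matches the generators. Now Lemma \ref{lem-rankone} gives the assertion.

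For $i=n$, the algebra $\mathfrak l_n[t]$ acts only on the factor $\xi_{nn}(0)^{k_n}\in S^{k_n}(\C^2[t])$, so the assertion holds already in $\cP$. For $i>n$, the algebra $\mathfrak l_i[t]$ kills both $v_\lambda$ and $w_\lambda$.

\medskip
\emph{Step 2: a universal module.} Let $\cM$ be the quotient of $U(\lsl_p[t])$ by the left ideal generated by all $N_i$. By Lemma \ref{lem-hw}, the elements $\dot E_{pp}(j)$ kill $v_\lambda$, so $\cC_\lambda=U(\lsl_p[t])v_\lambda$. By Step 1 we have homomorphisms
\begin{equation}\label{eq-comp}
\cM\twoheadrightarrow\cC_\lambda\to\cR_\lambda .
\end{equation}

Right multiplication by $\mathfrak h[t]$ is well defined on $\cM$. To see this, fix $i$. The element $h_i\otimes t^j$ multiplies $w_\lambda$ by $\nu_i\sum_cz_{ic}^j$, so $N_i(h_i\otimes t^j)\subset N_i$. The algebra $(\ker\alpha_i)[t]$ commutes with $N_i$.

The kernel of the resulting surjection $\C[h_i\otimes t^j\mid j\geq0]\to\C[z_{i1},\dots,z_{ik_i}]^{S_{k_i}}$ lies in $N_i$. So the right action factors through
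\[
\mathsf Z=\bigotimes_i\C[z_{i1},\dots,z_{ik_i}]^{S_{k_i}},
\]
and the composite \eqref{eq-comp} is $\mathsf Z$-linear.

\medskip
\emph{Step 3: generators and rank.} Put $R=\prod_i(\dim V(\nu_i\varpi_i))^{k_i}$. On $w_\lambda$, the series $F_i(u)$ acts as $\sum_cf_i^{(c)}/(u-z_{ic})$, where $f_i^{(c)}$ acts on the $c$-th factor $Y_i$. Hence
\[
F_i(u)^b\,w_\lambda\cdot\prod_c(u-z_{ic})^{\min(b,\nu_i)}
\]
is a polynomial in $u$. By the definition of $N_i$, the same holds for the generator of $\cM$. Modulo the augmentation ideal $\mathsf Z_+$, this is the last relation in (C). The other relations in (C) hold there as well, so $\dim\cM/\cM\mathsf Z_+\le R$. By the graded Nakayama lemma, there is a surjection $\mathsf Z^R\to\cM$.

On the other hand, specialize the $z_{ic}$ to distinct complex numbers. Then $w_\lambda$ generates an irreducible tensor product of evaluation modules, of dimension $R$. So the image of \eqref{eq-comp} has rank at least $R$ over the domain $\mathsf Z$. It follows that $\mathsf Z^R\to\cR_\lambda$ is injective. Therefore $\cM\cong\cC_\lambda$ is free over $\mathsf Z$, and $\bar\Phi_\lambda$ is injective.

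\medskip
\emph{Step 4: conclusion.} Let $0\neq y\in\cC$, and let $\lambda$ be the largest partition with $y\in\cC_{\geq\lambda}$. By Step 3, $\Phi_\lambda(y)\neq0$. The $t$-graded pieces of $\cC$ are finite-dimensional, so the coordinates of the maps $\Phi_\lambda$ span $\cI$. \qed

\section{Concluding comments}\label{sec-end}

We end with an example outside the range of Theorem \ref{thm-fock}, and with two consequences of Section \ref{sec-arc}.

\subsection{The excluded range}

\begin{Exam}\label{ex-fail}
Let $(n,r,m)=(2,0,1)$. There are no nonzero determinant fields, since $U$ contains no isotropic plane. Put $\gamma^\pm=\psi^1_u\pm\sqrt{-1}\,\psi^2_u$ for a nonzero $u\in U$. Normalize the $\lso_2$-current $J$ by $J(0)\gamma^\pm=\pm\gamma^\pm$, so that $[J(1),J(-1)]=-2$. The vector
\[
\gamma^-\partial\gamma^+-\gamma^+\partial\gamma^-+J(-1)\gamma^+\gamma^-
\]
is nonzero and is killed by all $J(j)$ with $j\geq0$. It changes sign under a reflection in $O_2$. Hence $\A^-\neq0$, and $\A$ is not generated by currents and determinant fields.
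\end{Exam}

\subsection{Characters and the full orthogonal group}

Let $p>n$, and let $W(k_1,\dots,k_n)$ be the fusion product in (C), regarded as a graded polynomial $GL_p$-module. Step 3 shows that $\cC_\lambda$ is free over $\mathsf Z$ with this fibre. So the graded dual of the invariant ring in Theorem \ref{thm-arc} has the character
\[
\sum_{k_1,\dots,k_n\geq0}\frac{\mathrm{ch}_q\,W(k_1,\dots,k_n)}{(q;q)_{k_1}\cdots(q;q)_{k_n}},
\]
where $q$ records the $t$-degree.

A reflection in $O_n$ fixes $X^TX$ and negates the maximal minors. Hence the invariants of $O_n(\C[[t]])$ are generated by the coefficients of $X^TX$ together with the products of two coefficients of maximal minors.

\end{document}
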